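# Exact mass degeneracies between the NMSSM and its Higgs-inflation extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgs inflation in the Next-to-Minimal Supersymmetric Standard Model (NMSSM) leaves an additional $\mu$ term at the electroweak scale. Whether particle masses reveal this term has so far been studied numerically for selected scenarios.

We treat the question analytically. At the tree level, and for given neutralino and chargino mass matrices, the six Higgs masses determine $\mu$ in closed form, except on one hypersurface. An NMSSM spectrum can be reproduced with $\mu\neq0$ if and only if $M_A\sin2\beta$ equals twice the higgsino mass. Under explicit conditions these degenerate points have a stable vacuum for arbitrarily large $|\mu|$. Radiative corrections change the answer qualitatively. At second order in the singlet couplings, and to all orders in the gauge and Yukawa couplings, a generic NMSSM point shares all its pole masses with the extended model for exactly one non-zero value of $\mu$.

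## Introduction

A Higgs field can drive inflation if it couples non-minimally to gravity [1]. In supergravity this is achieved by a term $\chi\,\hat H_u\cdot\hat H_d$ in the presence of a singlet [2–4]. The low-energy theory, the $\mu$NMSSM, is the $\mathbb Z_3$-invariant NMSSM with an extra $\mu$ term.

Hollik, Liebler, Moortgat-Pick, Paßehr and Weiglein studied its electroweak phenomenology in Refs. [5,6]. They showed that a shift of $\mu_{\rm eff}$ and a rescaling of $\kappa$ make the neutralino, chargino and sfermion spectra of both models identical. They then mapped Higgs masses and vacuum stability numerically and proposed scenarios in which the models differ. Ref. [7] scanned for $\mu$NMSSM points with masses close to those of one NMSSM benchmark, and Ref. [8] contains a recent fit to collider data. To our knowledge, it has not been determined when the Higgs masses coincide exactly, whether vacuum stability excludes such points, or how loop corrections affect them. We address these three questions.

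Several ingredients are known. The tree-level mass matrices are taken from Ref. [6]. The approximate NMSSM sum rule for the singlet masses, which we extend, appears in Ref. [9]. Ref. [10] showed that for small $\kappa$ the absence of tachyons confines the NMSSM to a band around $M_A\sin2\beta=2|\mu_{\rm eff}|$, and it describes the MSSM limit about which we expand. General one-loop self-energies are given in Refs. [11,12]. Large tadpole corrections in the $\mu$NMSSM were discussed in Ref. [13].

## Analysis

The superpotential is $\mathcal W=(\mu+\lambda\hat S)\hat H_u\cdot\hat H_d+\frac13\kappa\hat S^3$, with $\mu=\frac32m_{3/2}\chi$. With $z=-H_u\cdot H_d$ and $m=\mu+\lambda S$, the Higgs potential is

$$
\begin{aligned}
V={}&(m_{H_u}^2+|m|^2)|H_u|^2+(m_{H_d}^2+|m|^2)|H_d|^2+|\kappa S^2-\lambda z|^2\\
&-2\,{\rm Re}[(B_\mu\mu+\lambda A_\lambda S)z]+m_S^2|S|^2+\tfrac23\kappa A_\kappa\,{\rm Re}\,S^3\\
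&+\frac{m_Z^2}{4v^2}(|H_u|^2-|H_d|^2)^2+\frac{m_W^2}{v^2}(|H_u|^2|H_d|^2-|z|^2).
\end{aligned}\tag{1}
$$

Parameters and electroweak vevs are real, with $\lambda>0$, $\tan\beta>1$ and $v=174$ GeV. As in Refs. [5,6], the other $\mathbb Z_3$-breaking soft terms vanish at a given $\overline{\rm DR}$ scale $Q$. We use

$$
\begin{gathered}
\mu_{\rm eff}=\lambda v_s,\qquad \hat\mu=\mu+\mu_{\rm eff},\qquad M=2k=2\kappa v_s,\qquad L=\lambda^2v^2,\\
s=\sin\beta,\qquad c=\cos\beta,\qquad \eta=\sin2\beta,\qquad C=-\cos2\beta,\qquad z_0=v^2sc,\\
N=m_{H^\pm}^2-m_W^2,\qquad M_A^2=N+L,
\end{gathered}
$$

and assume that $\hat\mu$, $M$ and $N$ are non-zero. The higgsino mass $\hat\mu$, the singlino mass $M$, $\lambda$ and $\tan\beta$ enter the neutralino and chargino mass matrices and are treated as known.

We write the CP-even matrix of Ref. [6] in the basis $(s\sigma_d+c\sigma_u,\;s\sigma_u-c\sigma_d,\;\sigma_s)$ and remove the Goldstone boson from the CP-odd matrix:

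$$
\mathcal M_S^2=\begin{pmatrix}L+NC^2&-N\eta C&-\lambda v\,\delta\\ \cdot&d&2\lambda v\hat\mu C\\ \cdot&\cdot&X\end{pmatrix},\qquad
\mathcal M_P^2=\begin{pmatrix}M_A^2&\lambda v(A_\lambda-M)\\ \cdot&Y\end{pmatrix}.\tag{2}
$$

Here $d=m_Z^2+N\eta^2$, $\delta=A_\lambda+M-2\eta\hat\mu$, and

$$
\begin{aligned}
X&=L\,\frac{scA_\lambda-\mu}{\mu_{\rm eff}}+kA_\kappa+4k^2,\qquad
Y=L\,\frac{sc(A_\lambda+4k)-\mu}{\mu_{\rm eff}}-3kA_\kappa,\\
b&\equiv B_\mu\mu+\mu_{\rm eff}(A_\lambda+k)=scM_A^2 .
\end{aligned}\tag{3}
$$

A *twin* of an NMSSM point is a point with $\mu\neq0$ that has the same Higgs masses and the same neutralino, chargino and sfermion mass matrices. We first state the three results and then derive them.

**(I) Tree-level masses.** The six Higgs masses determine $A_\lambda$, $X$ and $Y$ uniquely, through

$$
\begin{gathered}
X=\sum_i m_{h_i}^2-m_Z^2-M_A^2,\qquad Y=\sum_i m_{a_i}^2-M_A^2,\\
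4LN\eta\hat\mu\,\delta=\frac1{C^2}\prod_i(m_{h_i}^2-d)+4L\hat\mu^2(L+NC^2-d)+N^2\eta^2(X-d).
\end{gathered}\tag{4}
$$

Let $\alpha=sc(A_\lambda+k)-\hat\mu$. If $\alpha\neq0$, then

$$
\mu=\hat\mu-\frac{4L\alpha}{3X+Y-3M^2-4L}.\tag{5}
$$

If $\alpha=0$, every $\mu\notin\{0,\hat\mu\}$ is compatible with the same masses and mixings.

An NMSSM point has a twin if and only if $M_A\sin2\beta=2|\hat\mu|$. It then has exactly one for each $\mu\notin\{0,\hat\mu\}$, namely

$$
\kappa=\frac{\lambda k}{\hat\mu-\mu},\qquad B_\mu=A_\lambda+k=\frac{2\hat\mu}{\eta},\qquad kA_\kappa=-3wk^2+\lambda\kappa z_0,\tag{6}
$$

where $w=(Y-L)/(9k^2)$ does not depend on $\mu$. In particular, there are no tree-level twins with $B_\mu=0$.

**(II) Vacuum stability.** For the family (6), suppose that $0<w<1$ and set $\bar w=\min(w,1-w)$. Suppose also that

$$
\begin{gathered}
q\equiv1-\frac{|M|}{(1-\eta)|\hat\mu|}-\frac L{\hat\mu^2}>0,\\
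\Xi\equiv\frac L{\bar w}\left[\frac{1+\eta}{(1-\eta)m_Z^2}+\frac5{2qC^2\hat\mu^2}+\frac{3\eta}{|M\hat\mu|}\right]<1 .
\end{gathered}\tag{7}
$$

Then, for every $\mu$ with $\mu\hat\mu\le0$, the electroweak vacuum is a global minimum of (1) over all complex and charge-breaking field values. For $\mu\neq0$ it is the only one, up to gauge transformations. The conditions (7) do not involve $\mu$.

**(III) Pole masses.** Count $\lambda$ and $\kappa$ as $\mathcal O(\epsilon)$ at fixed mass parameters. Assume that the singlet masses are positive and do not coincide with other masses or thresholds. Let $E(\hat\mu,b)$ be the $\overline{\rm DR}$ vacuum energy density of the MSSM, and define

$$
\mathcal A=-\tfrac12\left[\partial_{\hat\mu}+(A_\lambda+k)\,\partial_b\right]E ,\tag{8}
$$

where the other MSSM parameters are held fixed. At the tree level $\mathcal A=v^2\alpha$.

To all orders in the gauge and Yukawa couplings, the pole masses of the CP-even singlet, the CP-odd singlet and the singlino satisfy

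$$
3m_s^2+m_a^2-3m_{\tilde s}^2=\Pi+\frac{4\lambda^2\mathcal A}{\mu_{\rm eff}}+\frac{\lambda^2M^2F}{64\pi^2\mu_{\rm eff}^2}+\mathcal O(\epsilon^4).\tag{9}
$$

The function $F$ is given in (18). The term $\Pi$ is independent of $\mu$ at fixed MSSM parameters, $\lambda$, $A_\lambda$ and singlet masses. Real parts are understood throughout.

Compare an NMSSM point with a $\mu$NMSSM point for which these quantities agree at leading order. All pole masses of the two points can be matched through $\mathcal O(\epsilon^2)$ if and only if

$$
\mathcal A+\frac{M^2F}{256\pi^2}\left(\frac1{\mu_{\rm eff}}+\frac1{\hat\mu}\right)=0 .\tag{10}
$$

For $F\neq0$ this has exactly one solution $\mu\ne0$, unless it gives $1/\mu_{\rm eff}=0$ or $1/\mu_{\rm eff}=1/\hat\mu$.

**Derivation of (I).** The traces of (2) give $X$ and $Y$. The central entry of $\mathcal M_S^2-d$ vanishes, so its determinant contains no $\delta^2$ term:

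$$
\det(\mathcal M_S^2-d)=C^2\left[4LN\eta\hat\mu\,\delta-4L\hat\mu^2(L+NC^2-d)-N^2\eta^2(X-d)\right].
$$

This proves (4). The masses therefore fix both matrices in (2), with no sign ambiguity.

Eliminating $A_\kappa$ from (3) gives

$$
3X+Y-3M^2-4L=\frac{4L\alpha}{\mu_{\rm eff}},\tag{11}
$$

which implies (5). Conversely, choose any $\mu\notin\{0,\hat\mu\}$. Then $M$ fixes $\kappa$, $M_A$ fixes $B_\mu$ and $X$ fixes $A_\kappa$. The remaining entry $Y$ is reproduced precisely when (11) holds. Two different values of $\mu_{\rm eff}$ can satisfy (11) only if $\alpha=0$, and then all values do.

In the NMSSM one has $scM_A^2=\hat\mu(A_\lambda+k)$, so that $\alpha=(s^2c^2M_A^2-\hat\mu^2)/\hat\mu$. This gives the condition on $M_A$. Inserting $\alpha=0$ into (3) gives (6), with $X=L+(4-3w)k^2$ and $Y=L+9wk^2$. ∎

**Derivation of (II).** Reversing the signs of $S,\mu,A_\lambda,A_\kappa$ and $B_\mu$ leaves (1) invariant. We may thus take $\hat\mu>0$, so that $\mu\le0$ and $\mu_{\rm eff}\ge\hat\mu$. The tadpole conditions read

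$$
m_{H_u}^2=\frac{\hat\mu^2c^2}{s^2}-Lc^2-\frac{Cm_Z^2}2,\qquad
m_{H_d}^2=\frac{\hat\mu^2s^2}{c^2}-Ls^2+\frac{Cm_Z^2}2,\qquad m_S^2=(3w-2)k^2 .
$$

*Decomposition of the potential.* Let $\omega=e^{2\pi i/3}$. Any field configuration can be written as

$$
S=v_s\omega^j\tau,\qquad |H_u|=vs\,x,\qquad |H_d|=vc\,y,\qquad \omega^jz=z_0xy\,\xi,
$$

with $j\in\{0,\pm1\}$, $|\arg\tau|\le\pi/3$ and $|\xi|\le1$. Define

$$
\begin{gathered}
G=\tau^{*2}-\tau,\qquad \rho=|\tau-1|,\qquad \nu=\omega^{-j}m/\hat\mu,\qquad n=|\nu|,\\
\varphi=c|H_u|-s|H_d|,\qquad \Delta=|H_u|^2-|H_d|^2-Cv^2 .
\end{gathered}
$$

By (6), $B_\mu\mu+\lambda A_\lambda S=\hat\mu m/(sc)-\lambda kS$. Substituting into (1) gives the identity

$$
\begin{aligned}
V-V_{\rm EW}={}&U-L\varphi^2+D+V_s+T\\
&+\lambda^2z_0^2(xy-1)^2+\frac{m_W^2-L}{v^2}\,z_0^2x^2y^2(1-|\xi|^2),
\end{aligned}\tag{12}
$$

where

$$
\begin{aligned}
U&=\hat\mu^2v^2\left[s^2(nx-y)^2+c^2(ny-x)^2+2xy\,(n-{\rm Re}\,\nu\xi)\right],\\
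D&=m_Z^2\Delta^2/(4v^2),\\
V_s&=k^2v_s^2\left[(1-w)(|\tau|^2-1)^2+w|G|^2\right],\\
T&=k\mu_{\rm eff}z_0\left[\tfrac23{\rm Re}(\tau-1)^3-2\,{\rm Re}\big(G\,(xy\xi-1)\big)\right].
\end{aligned}
$$

Since $\Xi<1$ implies $L<m_Z^2/2<m_W^2$, only $-L\varphi^2$ and $T$ can be negative.

*Singlet bounds.* Put $r=|\tau|$ and $\gamma=\sin^2(\frac12\arg\tau)\le\frac14$. Then $\rho^2=(r-1)^2+4r\gamma\le\max(1,r^2)$, and

$$
|G|^2=r^2\left[(r-1)^2+4r\gamma(3-4\gamma)^2\right]\ge r^2(r-1)^2+16r^3\gamma\ge r^2\rho^2 .
$$

It follows that

$$
(r^2-1)^2+|G|^2-\rho^2\ge2r(r+1)(r-1)^2+4r\gamma(4r^2-1).
$$

The right side is non-negative for $r\ge\frac12$. For $r<\frac12$ it is at least $r(1-2r+2r^2+2r^3)\ge0$. Hence $(r^2-1)^2+|G|^2\ge\rho^2\max(1,r^2)\ge\rho^3$. With $\Sigma=\lambda\sqrt{V_s/\bar w}$ we obtain

$$
k^2\mu_{\rm eff}^2\max\left(|G|^2,\rho^2,\rho^3\right)\le\Sigma^2 .\tag{13}
$$

A second bound on $G$ is needed at large field values. With $\nu'=m/\hat\mu$ and $\theta=\hat\mu/\mu_{\rm eff}\in(0,1]$ one has $S/v_s=1+\theta(\nu'-1)$, so

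$$
\frac{\mu_{\rm eff}}{\hat\mu}|G|=\left|(1-\theta)(2\nu'^*-\nu'-1)+\theta(\nu'^{*2}-\nu')\right|\le(n+1)^2 .\tag{14}
$$

Indeed, the two expressions in $\nu'$ have moduli at most $\sqrt{1+2n+9n^2}$ and $n^2+n$, and neither exceeds $(n+1)^2$.

*Doublet bounds.* Apply $s^2P_1^2+c^2P_2^2\ge s^2c^2(P_1\mp P_2)^2$ to the first two terms of $U$. The upper sign gives the first inequality below. The lower sign, with $(x+y)^2\ge4xy$ and $\eta\le1$, gives the second:

$$
U\ge\hat\mu^2(n+1)^2\varphi^2,\qquad U\ge\hat\mu^2v^2\eta^2\,xy\,|\nu-\xi^*|^2 .\tag{15}
$$

For $\psi=s|H_u|+c|H_d|$ one has

$$
Cz_0(xy-1)=\tfrac12\eta\Delta-\psi\varphi,\qquad (C\psi+\eta\varphi)^2=C^2v^2+C\Delta+\varphi^2 .
$$

The second relation gives $C\psi\le\eta|\varphi|+Cv+\sqrt{C|\Delta|+\varphi^2}$. Using $|\varphi|\sqrt{C|\Delta|+\varphi^2}\le\varphi^2+\frac12C|\Delta|$ and $C^2=1-\eta^2$, we find

$$
z_0|xy-1|\le\frac{1+\eta}{2C}|\Delta|+\frac vC|\varphi|+\frac{\varphi^2}{1-\eta}.
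$$

Next, $\nu=\nu_j+\mu_{\rm eff}(\tau-1)/\hat\mu$ with $\nu_j=1+(1-\omega^{-j})|\mu|/\hat\mu$. The number $\nu_j-1$ either vanishes or has argument $\pm\pi/6$, whereas ${\rm Re}(\xi^*-1)\le0$. The angle between them is at least $\pi/3$, so

$$
|\xi-1|\le\frac2{\sqrt3}|\xi^*-\nu_j|\le\frac2{\sqrt3}\left(|\nu-\xi^*|+\frac{\mu_{\rm eff}\,\rho}{\hat\mu}\right).
$$

Finally, $|xy\xi-1|\le|xy-1|+\min(1,xy)\,|\xi-1|$. Together with (13) and (15), this yields

$$
z_0|xy\xi-1|\le\frac{\varphi^2}{1-\eta}+\frac{(1+\eta)v\sqrt D}{Cm_Z}+\left(\frac1C+\frac1{\sqrt3}\right)\frac{v\sqrt U}{\hat\mu}+\frac{\eta v^2\Sigma}{\sqrt3\,|k|\hat\mu}.\tag{16}
$$

*Combination.* Insert (16) into $T$. Use (14) and (15) for the $\varphi^2$ term, and (13) for all other terms. Since $\frac13+\frac2{\sqrt3}<\frac32$,

$$
|T|\le\frac{|M|\,U}{(1-\eta)\hat\mu}+2v\Sigma\left[\frac{(1+\eta)\sqrt D}{Cm_Z}+\left(\frac1C+\frac1{\sqrt3}\right)\frac{\sqrt U}{\hat\mu}\right]+\frac{3\eta v^2\Sigma^2}{|M|\hat\mu}.
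$$

Split the two mixed terms by the inequality of arithmetic and geometric means, giving weight $1$ to $D$ and weight $q$ to $U$. With $(1/C+1/\sqrt3)^2\le5/(2C^2)$, the result is

$$
|T|\le(1-L/\hat\mu^2)\,U+D+\Xi\,V_s .
$$

Also $L\varphi^2\le LU/\hat\mu^2$ by (15). Therefore $V-V_{\rm EW}\ge(1-\Xi)V_s\ge0$.

Equality requires $V_s=0$, hence $\tau=1$ and $T=0$. Then (12) forces $U=0$ and $xy=1$, and (15) gives $x=y=1$ and $\xi^*=\nu_j$. For $\mu\ne0$ and $j\ne0$ one has $|\nu_j|>1$, which is impossible. Thus $j=0$ and $\xi=1$. ∎

**Derivation of (III).** Write $S=v_s+\delta S$ with $\delta S=(\sigma_s+i\phi_s)/\sqrt2$, where $v_s$ is the full vev. One-point diagrams of $\delta S$ then cancel. The scalar singlet couples to the MSSM through the replacements

$$
\hat\mu\to\hat\mu+\lambda\,\delta S,\qquad b\to b+\lambda A_\lambda\,\delta S+\lambda M\,\delta S^*+\lambda\kappa\,\delta S^{*2},
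$$

where $b$ appears in the potential as $-2\,{\rm Re}(bz)$. The singlino couples to the MSSM only through $\lambda$, and the potential also contains $\lambda^2|z|^2$.

A vertex with MSSM fields and $\ell\ge1$ singlet legs is $\mathcal O(\epsilon^\ell)$. A pure singlet vertex with $\ell$ legs is $\mathcal O(\epsilon^{\ell-2})$. At fixed MSSM parameters, $\lambda$, $A_\lambda$ and $M$, the dependence on $\mu$ is confined to the pure singlet terms and the vertex $\lambda\kappa\,\delta S^{*2}z$.

*MSSM states.* At $\mathcal O(\epsilon^2)$ the new contributions to MSSM Green functions come from $\lambda^2|z|^2$, from two one-leg vertices joined by a free singlet propagator, or from a closed two-leg vertex. Any number of MSSM loops may be present. Only the closed $\lambda\kappa$ vertex depends on $\mu$. It shifts $b$ by the real constant $\lambda\kappa\langle\delta S^2\rangle$, which a choice of $B_\mu$ compensates. All MSSM pole masses can therefore be matched for every $\mu$.

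*Singlet states.* Four kinds of contribution enter the left side of (9).

1. MSSM correlators attached by two one-leg vertices, or by $\lambda^2|\delta S|^2(|H_u|^2+|H_d|^2)$, are independent of $\mu$. They include doublet–singlet mixing and define $\Pi$.

2. The $\lambda\kappa$ vertex, with $\langle z\rangle=-\frac12\partial_bE$, shifts $m_s^2$ and $m_a^2$ by $\pm\lambda\kappa\,\partial_bE$. It contributes $\lambda M\partial_bE/v_s$.

3. The pure singlet potential $V_0$ gives $3m_s^2+m_a^2=3M^2+2V_0'(v_s)/v_s$, by direct differentiation. The tadpole condition is
$$V_0'(v_s)=-\lambda\left[\partial_{\hat\mu}+(A_\lambda+M)\partial_b\right]E-J,$$
where $J$ is the one-loop pure singlet tadpole. The terms in $E$ from items 2 and 3 add up to $4\lambda^2\mathcal A/\mu_{\rm eff}$.

4. The pure singlet self-energies enter at one loop. Higher loops containing singlet self-interactions are $\mathcal O(\epsilon^4)$.

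In items 3 and 4 we may use the leading-order masses $X$, $Y$ and $Z=M^2$, which obey $3X+Y=3Z$. The couplings are

$$
g_{\sigma\sigma\sigma}=\frac{\sqrt2\kappa(Z+2X)}M,\qquad g_{\sigma\phi\phi}=\frac{\sqrt2\kappa(3Z-2X)}M,\qquad g_{\sigma\sigma\sigma\sigma}=g_{\phi\phi\phi\phi}=3g_{\sigma\sigma\phi\phi}=6\kappa^2,
$$

and the scalar and pseudoscalar singlino couplings both have strength $\sqrt2\kappa$. Define

$$
\begin{gathered}
\mathsf A_X=X\left(\ln\frac X{Q^2}-1\right),\qquad
\mathsf B(p^2;X,Y)=-\int_0^1\!du\,\ln\frac{uX+(1-u)Y-u(1-u)p^2}{Q^2},\\
\mathsf I=\int_0^1\!du\left[(1+u)\ln\frac{(1-u)^2Z+uX}{Q^2}-(1-u)\ln\frac{(1-u)^2Z+uY}{Q^2}\right].
\end{gathered}
$$

In units of $\kappa^2/16\pi^2$, the standard one-loop diagrams [12] give

$$
\begin{aligned}
\delta m_s^2={}&3\mathsf A_X+\mathsf A_Y-4\mathsf A_Z-\tfrac{(Z+2X)^2}Z\mathsf B(X;X,X)\\
&-\tfrac{(3Z-2X)^2}Z\mathsf B(X;Y,Y)+2(4Z-X)\mathsf B(X;Z,Z),\\
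\delta m_a^2={}&\mathsf A_X+3\mathsf A_Y-4\mathsf A_Z-\tfrac{2(3Z-2X)^2}Z\mathsf B(Y;X,Y)-2Y\mathsf B(Y;Z,Z),\\
\delta m_{\tilde s}^2={}&4Z\,\mathsf I,\\
2J/v_s={}&\tfrac4Z\left[(Z+2X)\mathsf A_X+(3Z-2X)\mathsf A_Y-4Z\mathsf A_Z\right].
\end{aligned}\tag{17}
$$

The combination $F=3\delta m_s^2+\delta m_a^2-3\delta m_{\tilde s}^2-2J/v_s$ is

$$
\begin{aligned}
F={}&\left(6-\tfrac{8X}Z\right)(\mathsf A_X-\mathsf A_Y)-\tfrac{3(Z+2X)^2}Z\mathsf B(X;X,X)\\
&-\tfrac{(3Z-2X)^2}Z\left[3\mathsf B(X;Y,Y)+2\mathsf B(Y;X,Y)\right]\\
&+6(4Z-X)\mathsf B(X;Z,Z)-2Y\mathsf B(Y;Z,Z)-12Z\,\mathsf I .
\end{aligned}\tag{18}
$$

With $\kappa=\lambda M/(2\mu_{\rm eff})$ this proves (9).

Shifts of $\mathcal O(\epsilon^2)$ in $M$ and $A_\kappa$ match $m_{\tilde s}$ and $m_a$, and affect the right side of (9) only at $\mathcal O(\epsilon^4)$. The last mass, $m_s$, matches precisely when that right side is the same for $\mu_{\rm eff}$ and for $\hat\mu$. Dividing the difference by $4\lambda^2(1/\mu_{\rm eff}-1/\hat\mu)$ gives (10). ∎

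As a check, $F$ must be independent of $Q$. In units $Z=1$,

$$
\frac{dF}{d\ln Q^2}=2(3-4X)^2-3(1+2X)^2-5(3-2X)^2+18+12=0 .
$$

Moreover, $F$ does not vanish identically. At $X=Y=\frac34Z$ and $Q^2=Z$, we evaluate $\mathsf B(X;X,X)$ exactly and bound the other integrands by their extreme values:

$$
\frac FZ\le-30\left(\ln\frac43+2-\frac\pi{\sqrt3}\right)+18\ln\frac{16}{13}+12\ln\frac{64}{39}<-4 .
$$

For $0<X/Z<12/13$, where the decay $s^0\to a_sa_s$ is closed, $F$ is analytic and so has at most isolated zeros. This is the sense in which the partner in (10) exists generically.

**Example and range of validity.** Take $\tan\beta=7/2$ as in Ref. [5], together with $\lambda=0.15$, $\hat\mu=-500$ GeV, $M=-120$ GeV and $w=\frac12$. Then $M_A\simeq1.89$ TeV, $\sqrt X\simeq98$ GeV and $\sqrt Y\simeq130$ GeV. Substitution in (7) gives $q\simeq0.49$ and $\Xi\simeq0.61$. Every $\mu\ge0$ therefore gives the same tree-level masses and mixings and a stable vacuum. The coupling $\kappa$ falls from $0.018$ at $\mu=0$ to $0.006$ at $\mu=1$ TeV.

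The partner in (10) has $\kappa=-\kappa_0-128\pi^2\lambda\mathcal A/(MF)$, where $\kappa_0$ is the NMSSM value. At fixed masses it is perturbative for sufficiently small $\lambda$. For sizeable $\lambda$ this requires $\mathcal A$ to be small.

The loop corrections to $\mathcal A$ can be large. For $v\ll M_A,|\hat\mu|$, the heavy doublet and the higgsinos add

$$
-\frac1{16\pi^2}\left\{\left[2\hat\mu+\eta(A_\lambda+k)\right]\mathsf A_{M_A^2}-4\hat\mu\,\mathsf A_{\hat\mu^2}\right\}
$$

to $\mathcal A$ at one loop. This is comparable to $\hat\mu v^2$ once $M_A$ approaches $2\pi v$, and (9) should then replace (11).

The dependence on $Q$ reflects the radiatively generated soft terms $2\xi_S\,{\rm Re}\,S+m_S'^2\,{\rm Re}\,S^2$. If present, they add $-4\lambda\xi_S/\mu_{\rm eff}-2m_S'^2$ to the right sides of (9) and (11). Leaving $\xi_S$ unspecified thus makes any spectrum compatible with any $\mu\notin\{0,\hat\mu\}$. A related trade of $\mu$ for soft terms was used in Ref. [7] to convert input parameters. In all cases the degeneracy is lifted by a vertex that measures $\kappa$ itself, such as the singlet–singlino–singlino coupling, since $\mu=\hat\mu-\lambda M/(2\kappa)$.

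## Conclusions

For real parameters and given electroweakino mass matrices, we have classified all tree-level mass degeneracies between the NMSSM and the $\mu$NMSSM. Either the Higgs masses fix $\mu$ through (5), or they carry no information on it. For NMSSM spectra the second case occurs exactly at $M_A\sin2\beta=2|\hat\mu|$. Under the conditions (7), vacuum stability gives no upper bound on $|\mu|$ there. At second order in $\lambda$ and $\kappa$, a generic NMSSM point has exactly one partner with the same pole masses, given by (10).

The conditions (7) are sufficient only, and concern the tree-level Higgs potential without sfermion vevs. We have not examined the stability of the partner in (10) or applied collider constraints.
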